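\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Id}{\mathrm{Id}}

\newcounter{numero}[section]
\renewcommand{\thenumero}{(\thesection.\arabic{numero})}
\newenvironment{statement}[1]{\par\medskip\refstepcounter{numero}\noindent
{\sc \thenumero\ #1.}\ \itshape}{\par\medskip}
\newenvironment{aside}[1]{\par\medskip\refstepcounter{numero}\noindent
{\sc \thenumero\ #1.}\ }{\par\medskip}
\newenvironment{proof}{\noindent{\sc Proof.}\ }{\hfill Q.E.D.\par\medskip}

\title{A homotopy proof of the symmetry of Bernstein-Sato polynomials of free divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Narv\'aez Macarro's theorem that $b(s)=\pm b(-s-2)$ for a free divisor $h=0$ whose logarithmic Spencer complex resolves $\DD[s]h^s$. We lift the functional equation to the resolution and evaluate one homotopy on its top generator. Saito's criterion turns the result into the reflected functional equation. No duality theorem or trace formula is needed. The same argument, with matrices, proves the version for integrable logarithmic connections. It also gives the theorem of Granger and Schulze on reductive prehomogeneous determinants.
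\end{abstract}

\section*{Introduction}

In \cite[Theorem 4.1]{NM} Narv\'aez Macarro showed that the Bernstein-Sato polynomial of a free divisor $h=0$ satisfies $b(s)=\pm b(-s-2)$ as soon as the logarithmic Spencer complex is a resolution of $\DD[s]h^s$. Free divisors of linear Jacobian type, among them free hyperplane arrangements, have this property. For these divisors he also obtained the relation $b_\EE(s)=\pm b_{\EE^*}(-s-2)$ for every integrable logarithmic connection $\EE$ \cite[Theorem 5.1]{NM}. The symmetry had been found earlier by Granger and Schulze \cite{GS} for certain discriminants of prehomogeneous vector spaces. In this paper we prove both theorems of Narv\'aez Macarro, under their original hypotheses, from Saito's criterion and the comparison lemma for free resolutions.

The earlier proofs known to us identify the dual of $\DD[s]h^s$ with $\DD[s]h^{-s-1}$, and then dualize the exact sequence defining $\DD[s]h^s/\DD[s]h^{s+1}$. In \cite{NM} the identification comes from a duality theorem for Lie-Rinehart algebras. The most direct of these proofs is Maisonobe's \cite[\S 2]{Mai}, written for locally quasi-homogeneous free divisors and several variables $s_i$. It uses the grade of $\DD[s]h^s$ to place the dual in a single degree. It then computes the dual in a basis $\delta_1,\dots,\delta_d$ of logarithmic vector fields, by means of the trace formula
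$$\delta_i(h)/h=\operatorname{div}\delta_i+\textstyle\sum_k c_{ik}^k,
\qquad\text{where }[\delta_i,\delta_j]=\sum_k c_{ij}^k\delta_k,$$
of Castro-Jim\'enez and Ucha \cite[proof of Theorem 4.1.4]{CU}. Bath \cite[\S 3 and Appendix A]{Bath} reproved that formula and extended the method to non-reduced equations. His duality theorem is in turn the source of the symmetry in the recent paper \cite{GWX}.

Our proof computes no dual module and uses neither grades nor the trace formula. Multiplication by $b(s)$ is a map $\DD[s]h^s\to\DD[s]h^{s+1}$, and we lift it to the Spencer resolutions. Their top terms have rank one, so the top component of the lift is a single operator $Q$. We show that its transpose satisfies
$$Q^t\,h^{-s-1}=b(s)\,h^{-s-2},$$
which is the theorem. The point is that, once we know that $Q$ has no poles, this identity can be checked after inverting $h$. The Spencer complex then becomes an ordinary Koszul complex, and the $c_{ij}^k$ never appear.

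Two ideas are borrowed from the papers above. Transposing the last differential of the Spencer complex goes back to \cite{CU}. Passing to the complement of the divisor, where logarithmic vector fields can be replaced by partial derivatives, is a step in the proof of \cite[Theorem 3.5]{GS}. The use of the top component of a comparison map is also familiar from linkage theory.

The paper is organized as follows. In \S 1 we fix notations and state the two standard facts on which the proof rests. In \S 2 we construct the Spencer complex inside a Koszul complex and recall why it is exact for divisors of linear Jacobian type. The main theorem is proved in \S 3, and its version for connections in \S 4. In \S 5 we apply the argument to prehomogeneous determinants, in connection with a question of \cite{NM}.

\section{Notations and standard facts}

Let $\OO=\CC\{x_1,\dots,x_d\}$, let $\DD=\OO\langle\partial_1,\dots,\partial_d\rangle$ be its ring of differential operators, and let $h\in\OO$ be a non-constant reduced germ with $h(0)=0$. We write
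$$h_i=\partial_i(h),\qquad \OO_h=\OO[h^{-1}],\qquad
R=\DD[s]\ \subset\ R_h=\OO_h[s]\langle\partial_1,\dots,\partial_d\rangle .$$
The holomorphic vector fields $\delta$ with $\delta(h)\in\OO h$ form an $\OO$-module $L$, closed under brackets. We assume that $D=h^{-1}(0)$ is a {\em free divisor}, that is, that $L$ is free.

\begin{statement}{Saito's criterion}
{\rm(\cite[Theorem 1.8]{Saito})} The module $L$ has a basis $\delta_1,\dots,\delta_d$ such that
\begin{equation}\label{eq:saito}
\delta_1\wedge\cdots\wedge\delta_d=h\,\partial_1\wedge\cdots\wedge\partial_d .
\end{equation}
\end{statement}

We fix such a basis. It is also an $\OO_h$-basis of $T=\bigoplus_i\OO_h\partial_i$.

\begin{statement}{Comparison lemma}\label{comparison}
{\rm(\cite[Theorem 2.2.6]{Weibel})} Let $F_\bullet\to M$ and $F'_\bullet\to M'$ be free resolutions of left modules over a ring. Every linear map $M\to M'$ lifts to a chain map $F_\bullet\to F'_\bullet$, and any two lifts are homotopic.
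\end{statement}

For $q\in\CC[s]$, the ring $R_h$ acts on $\OO_h[s]h^q$ by $\partial_i(ah^q)=(\partial_i(a)+qah_i/h)h^q$, and we identify $h^{q+1}$ with $h\cdot h^q$. The {\em Bernstein-Sato polynomial} $b(s)$ is the monic generator of the ideal of those $c(s)\in\CC[s]$ with $c(s)h^s\in Rh^{s+1}$. This ideal is not zero \cite{Bjork}. A substitution $s\mapsto\pm s+k$, made simultaneously in operators, coefficients and exponents, is invertible and respects the action.

The {\em transposition} $P\mapsto P^t$ is the anti-automorphism of $R_h$ which fixes $\OO_h[s]$ and sends $\partial_i$ to $-\partial_i$. It preserves $R$.

\section{Logarithmic and meromorphic Spencer complexes}

For $q\in\CC[s]$ and $\eta\in T$ let
$$\theta_q(\eta)=\eta-q\,\eta(h)/h\in R_h .$$
This operator is $h^q\eta h^{-q}$, and it annihilates $h^q$. The map $\theta_q$ is $\OO_h$-linear, it preserves brackets, and $[\theta_q(\eta),a]=\eta(a)$ for $a\in\OO_h$.

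Let $K(q)$ be the complex of left $R_h$-modules with terms $K_n=R_h\otimes_{\OO_h}\bigwedge^nT$, $0\le n\le d$, and with the usual Spencer differential
\begin{equation}\label{eq:diff}
\begin{split}
\varepsilon(P\otimes\eta_1\wedge\cdots\wedge\eta_n)
={}&\sum_i(-1)^{i-1}P\,\theta_q(\eta_i)\otimes
\eta_1\wedge\cdots\widehat{\eta_i}\cdots\wedge\eta_n\\
&+\sum_{i<j}(-1)^{i+j}P\otimes[\eta_i,\eta_j]\wedge
\eta_1\wedge\cdots\widehat{\eta_i}\cdots\widehat{\eta_j}\cdots\wedge\eta_n .
\end{split}
\end{equation}
This is well defined. Indeed, the right-hand side is alternating, and replacing $\eta_1$ by $a\eta_1$ has the same effect as replacing $P$ by $Pa$, because the terms containing $\eta_j(a)$ in the two sums cancel. In the basis $\partial_1,\dots,\partial_d$ the second sum vanishes. Thus $K(q)$ is the Koszul complex of the commuting operators $\theta_q(\partial_i)$ acting on $R_h$ from the right, and in particular $\varepsilon^2=0$.

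The elements $1\otimes\delta_I=1\otimes\delta_{i_1}\wedge\cdots\wedge\delta_{i_n}$, $i_1<\dots<i_n$, form another $R_h$-basis of $K_n$. Their $R$-span is the free module $S_n=R\otimes_\OO\bigwedge^nL$. Since $\theta_q(L)\subset R$ and $[L,L]\subset L$, the $S_n$ form a subcomplex $S(q)\subset K(q)$, the {\em logarithmic Spencer complex} (cf. \cite{Cal,CN09}). We augment it by $S_0=R\to Rh^q$, $P\mapsto Ph^q$.

\begin{statement}{Definition}\label{def:spencer}
We say that $\DD[s]h^s$ admits a {\em logarithmic Spencer resolution} if $S(s)$ is a resolution of $Rh^s$.
\end{statement}

This is the hypothesis of \cite[Theorem 4.1]{NM}, in the form (b) of \cite[Proposition 2.2]{NM}. There it is split into two conditions: the complex is exact in non-zero degrees, and the annihilator of $h^s$ is generated by operators of total order one. The second condition is exactness at $S_0$, since the operators of total order at most one which annihilate $h^s$ are those of $\theta_s(L)$. (The {\em total order} gives weight one to $s$ and to each $\partial_i$.)

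\medskip
We need two properties of these complexes. First, $\theta_{s+1}(\eta)\,h=h\,\theta_s(\eta)$ by Leibniz's rule. Hence
\begin{equation}\label{eq:iota}
\iota:S(s+1)\to S(s),\qquad \iota(P\otimes\delta_I)=Ph\otimes\delta_I,
\end{equation}
is a chain map, and it lifts the inclusion $Rh^{s+1}\subset Rh^s$.

Second, by (\ref{eq:saito}) the generator $w=1\otimes\delta_1\wedge\cdots\wedge\delta_d$ of $S_d$ equals $h\otimes\partial_1\wedge\cdots\wedge\partial_d$ in $K_d$. So in $K(s)$ we have
\begin{equation}\label{eq:top}
\varepsilon(w)=\sum_{i=1}^d h\,\theta_s(\partial_i)\,v_i,
\qquad v_i:=(-1)^{i-1}\otimes\partial_1\wedge\cdots\widehat{\partial_i}\cdots\wedge\partial_d .
\end{equation}

The rest of this section provides examples for Definition \ref{def:spencer}. It is not used in the proof of Theorem \ref{teo:main}. The divisor $D$ is of {\em linear Jacobian type} if the kernel of the $\OO$-algebra map $\OO[s,\xi_1,\dots,\xi_d]\to\OO[z]$, $s\mapsto hz$, $\xi_j\mapsto h_jz$, is generated by linear forms. Locally quasi-homogeneous free divisors are of this type \cite[Theorem 5.6]{CN02}. The next result is due to Calder\'on-Moreno and Narv\'aez Macarro \cite{CN09}. We include the standard filtration argument.

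\begin{statement}{Proposition}\label{prop:ljt}
If the free divisor $D$ is of linear Jacobian type, then $\DD[s]h^s$ admits a logarithmic Spencer resolution.
\end{statement}

\begin{proof}
The graded ring of $R$ for the total order is $G=\OO[s,\xi]$. Putting $z=s/h$, we see that the kernel in the definition is also the kernel $\mathfrak p$ of the $\OO[s]$-algebra map
$$\psi:G\to\OO_h[s],\qquad \xi_j\mapsto sh_j/h .$$
The linear forms in $\mathfrak p$ are the symbols of the elements of $\theta_s(L)$. So $\mathfrak p$ is generated by the symbols $\sigma_1,\dots,\sigma_d$ of $\theta_s(\delta_1),\dots,\theta_s(\delta_d)$. The prime $\mathfrak p$ does not contain $h$, and after inverting $h$ it is generated by the $\xi_j-sh_j/h$. Hence it has height $d$. In a Cohen-Macaulay ring, the Koszul complex of $d$ generators of an ideal of height $d$ is acyclic \cite[1.6.17 and 2.1.4]{BH}. Thus the Koszul complex of $\sigma_1,\dots,\sigma_d$ resolves $G/\mathfrak p$.

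Now filter the complex $0\to S_d\to\cdots\to S_0\to\OO_h[s]h^s$. The degree of $P\otimes\delta_I$ is the total order of $P$ plus $|I|$, and the last term is filtered by the degree in $s$. The second sum in (\ref{eq:diff}) lowers the degree, so the graded complex is the above Koszul complex followed by $\psi$. It is exact at every $\operatorname{gr}S_n$. The filtrations are exhaustive and bounded below, so the complex itself is exact at every $S_n$.
\end{proof}

\section{The symmetry theorem}

\begin{statement}{Theorem}\label{teo:main}
{\rm(Narv\'aez Macarro)} Let $h:(\CC^d,0)\to(\CC,0)$ be a reduced equation of a free divisor, and assume that $\DD[s]h^s$ admits a logarithmic Spencer resolution. Then $b(s)=\pm b(-s-2)$.
\end{statement}

\begin{proof}
By hypothesis $S(s)$ resolves $Rh^s$, and the substitution $s\mapsto s+1$ shows that $S(s+1)$ resolves $Rh^{s+1}$. Multiplication by the central element $b(s)$ is an $R$-linear map $Rh^s\to Rh^{s+1}$. By \ref{comparison} it lifts to a chain map $u:S(s)\to S(s+1)$. Write
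$$u(w)=Qw,\qquad Q\in R .$$
The chain maps $b(s)\Id$ and $\iota u$ lift the same endomorphism of $Rh^s$. By \ref{comparison} again, there are $R$-linear maps $H:S_n\to S_{n+1}$ with
\begin{equation}\label{eq:homotopy}
b(s)\Id-\iota u=\varepsilon H+H\varepsilon .
\end{equation}
Using the bases $1\otimes\delta_I$, extend $H$ to an $R_h$-linear map $K_{d-1}\to K_d=R_hw$, and write $H(v_i)=B_iw$ with $B_i\in R_h$. Evaluate (\ref{eq:homotopy}) on $w$. Since $H(w)\in S_{d+1}=0$, formulas (\ref{eq:iota}) and (\ref{eq:top}) give the following identity in $R_h$:
\begin{equation}\label{eq:key}
b(s)-Qh=\sum_{i=1}^d h\,\theta_s(\partial_i)\,B_i .
\end{equation}
Its transpose is
$$b(s)-hQ^t=-\sum_{i=1}^d B_i^t\,\Bigl(\partial_i+s\frac{h_i}{h}\Bigr)\,h .$$
The right-hand side annihilates $h^{-s-1}$, because $\partial_i+sh_i/h$ annihilates $h^{-s}$. Applying the left-hand side to $h^{-s-1}$ and dividing by $h$, we get
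\begin{equation}\label{eq:reflected}
Q^t\,h^{-s-1}=b(s)\,h^{-s-2}.
\end{equation}
Since $Q^t\in R$, the substitution $s\mapsto-s-2$ yields $b(-s-2)h^s\in Rh^{s+1}$. So $b(s)$ divides $b(-s-2)$, which has the same degree and leading coefficient $\pm1$.
\end{proof}

\begin{statement}{Corollary}
For a free divisor of linear Jacobian type, and more generally under the hypothesis of Theorem \ref{teo:main}, the roots of $b(s)$ lie in $(-2,0)$ and, counted with multiplicities, are symmetric about $-1$.
\end{statement}

\begin{proof}
Combine Proposition \ref{prop:ljt} and Theorem \ref{teo:main} with Kashiwara's theorem that the roots of $b(s)$ are negative rational numbers \cite{Kas76}.
\end{proof}

\section{Extension to logarithmic connections}

Let $\EE$ be an {\em integrable logarithmic connection} along $D$. This is a free $\OO$-module of finite rank $r$ with an action of the Lie algebra $L$ which is $\OO$-linear in the vector field and satisfies Leibniz's rule. The action extends to an action of $T$ on $\EE[h^{-1}]$, and $\EE[s,h^{-1}]h^q$ becomes a left $R_h$-module. Let $M(q)$ be its $R$-submodule generated by $\EE h^q$. The polynomial $b_\EE(s)$ is the minimal polynomial of $s$ on $M(s)/M(s+1)$, which exists by \cite[Theorem 2.7]{Kas78}.

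Let $\ee$ be a basis of $\EE$, written as a column. Then $b_\EE(s)$ divides $c(s)$ if and only if $c(s)\,\ee h^s=P\,\ee h^{s+1}$ for some $r\times r$ matrix $P$ over $R$. For $\eta\in T$ write $\eta\cdot\ee=\Gamma(\eta)\ee$. The matrix $\Gamma(\eta)$ has entries in $\OO_h$, and in $\OO$ if $\eta\in L$. The dual connection $\EE^*$ has matrix $-\Gamma(\eta)^t$ in the dual basis $\ee^*$.

\begin{statement}{Theorem}\label{teo:conn}
{\rm(Narv\'aez Macarro)} If $D$ is a free divisor of linear Jacobian type, then $b_\EE(s)=\pm b_{\EE^*}(-s-2)$ for every integrable logarithmic connection $\EE$ along $D$.
\end{statement}

\begin{proof}
The matrix of operators
$$\theta^\EE_q(\eta)=\theta_q(\eta)\,\Id-\Gamma(\eta)$$
annihilates the column $\ee h^q$. It is $\OO_h$-linear in $\eta$ and satisfies $[\theta^\EE_q(\eta),a]=\eta(a)\Id$. The map $\theta_q^\EE$ preserves brackets, because integrability reads
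$$\Gamma([\eta,\eta'])=\eta(\Gamma(\eta'))-\eta'(\Gamma(\eta))-[\Gamma(\eta),\Gamma(\eta')].$$
We can therefore repeat the construction of \S 2, with $\theta_q^\EE$ in place of $\theta_q$ and with $P$ in (\ref{eq:diff}) a row of $r$ operators. We obtain complexes $S^\EE(q)\subset K^\EE(q)$, the augmentation $P\mapsto P\,\ee h^q$ of $S^\EE(q)$ onto $M(q)$, and the chain map $\iota$.

Filter $S^\EE(s)\to\EE[s,h^{-1}]h^s$ as in Proposition \ref{prop:ljt}. The entries of $\Gamma$ contain neither $s$ nor derivations, so the graded complex is the direct sum of $r$ copies of the one found there. Hence $S^\EE(s)$ resolves $M(s)$, and $S^\EE(s+1)$ resolves $M(s+1)$.

Lift $b_\EE(s):M(s)\to M(s+1)$ to a chain map $u$, and choose a homotopy $H$ between $b_\EE(s)\Id$ and $\iota u$. Linear maps between modules of rows are right multiplications by matrices. So the computation leading to (\ref{eq:key}) now gives
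$$b_\EE(s)\Id-Qh=\sum_{i=1}^d h\,\theta^\EE_s(\partial_i)\,B_i,$$
with $r\times r$ matrices $Q$ over $R$ and $B_i$ over $R_h$. Transposing both a matrix and its entries reverses products. It sends $\theta^\EE_s(\partial_i)$ to $-\theta^{\EE^*}_{-s}(\partial_i)$, which annihilates $\ee^*h^{-s}$. Applying the transposed identity to $\ee^*h^{-s-1}$, we find
$$Q^t\,\ee^*h^{-s-1}=b_\EE(s)\,\ee^*h^{-s-2}.$$
Thus $b_{\EE^*}(s)$ divides $b_\EE(-s-2)$. Exchanging $\EE$ and $\EE^*$, we see that $b_\EE(s)$ divides $b_{\EE^*}(-s-2)$. So the degrees agree, and the theorem follows.
\end{proof}

\section{Prehomogeneous determinants and an open question}

Narv\'aez Macarro observes in \cite[\S 6]{NM} that Theorem \ref{teo:main} does not imply the results of \cite{GS}, and asks for a common generalization \cite[Question 6.1]{NM}. Our proof gives one for Theorem \ref{teo:main} and the reductive case \cite[Theorem 3.5]{GS}, because exactness is needed only to produce the chain map $u$.

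In this section $h\neq0$ need not be reduced. We let $L$ be any $\OO$-module of holomorphic vector fields preserving the ideal $(h)$ which is closed under brackets and has a basis satisfying (\ref{eq:saito}). The construction of $S(q)\subset K(q)$ and formulas (\ref{eq:iota}) and (\ref{eq:top}) are unchanged.

\begin{statement}{Proposition}\label{prop:lift}
Let $u:S(s)\to S(s+1)$ be an $R$-linear chain map, and write $u(1)=P$ and $u(w)=Qw$. If $Ph^{s+1}=c(s)h^s$ with $c(s)\in\CC[s]$, then $Q^th^{-s-1}=c(s)h^{-s-2}$. In particular, if such a map exists with $c=b$, then $b(s)=\pm b(-s-2)$.
\end{statement}

\begin{proof}
The maps $u$ and $\iota$ extend $R_h$-linearly to chain maps between $K(s)$ and $K(s+1)$. We have $R_h=\OO_h[s]\otimes_\CC\CC[\theta_s(\partial_1),\dots,\theta_s(\partial_d)]$, where the second factor is a polynomial ring. So the Koszul complex $K(s)$ is always a free resolution of $\OO_h[s]h^s$. By \ref{comparison}, the maps $c(s)\Id$ and $\iota u$ are homotopic on $K(s)$. The passage from (\ref{eq:homotopy}) to (\ref{eq:reflected}) takes place in $K(s)$ and applies with $c$ in place of $b$. The last assertion follows as in Theorem \ref{teo:main}.
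\end{proof}

\begin{aside}{Example}
Consider a connected reductive subgroup of $\mathrm{GL}_d(\CC)$ of dimension $d$ with an open orbit in $\CC^d$. Let $\delta_1,\dots,\delta_d$ be the linear vector fields given by a basis of its Lie algebra, and let $L$ be their $\OO$-span. The polynomial $h$ defined by (\ref{eq:saito}) is a {\em reductive prehomogeneous determinant}. It is a relative invariant, so $\delta_i(h)=\alpha_ih$ with $\alpha_i\in\CC$. The dual space carries a homogeneous relative invariant $h^*$ of degree $d$ with the inverse character, and $P=h^*(\partial)$ satisfies $Ph^{s+1}=c(s)h^s$ \cite[\S 2.3]{Kimura}. Here $c(s)$ is a non-zero constant multiple of the Bernstein-Sato polynomial of $h$ \cite[Corollary 2.5.10]{Gyoja}.

The condition on the character says that $[\delta_i,P]=-\alpha_iP$, that is,
$$\theta_s(\delta_i)\,P=P\,\theta_{s+1}(\delta_i).$$
The brackets $[\delta_i,\delta_j]$ are linear combinations of the $\delta_k$ with constant coefficients. Hence $u(1\otimes\delta_I)=P\otimes\delta_I$ defines a chain map. For this map $Q=P$ and $Q^t=(-1)^dP$. Proposition \ref{prop:lift} gives $c(s)=(-1)^dc(-s-2)$, which is the symmetry proved by Granger and Schulze.
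\end{aside}

A chain map with $c=b$ does not exist for every free divisor, since the symmetry can fail even for linear free divisors \cite[\S 7]{dV}.

\begin{aside}{Question}
If a free divisor satisfies $b(s)=\pm b(-s-2)$, is there always a chain map as in Proposition \ref{prop:lift} with $c=b$?
\end{aside}

\end{document}
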